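\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Kupka--Smale diffeomorphisms at the boundary of uniform hyperbolicity: which orbits can be tangencies?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every slowly recurrent itinerary and every odd $k\ge3$, we construct an area-preserving $C^\infty$ diffeomorphism of the plane, at the boundary of uniform hyperbolicity and H\"older conjugate to the full shift on its maximal invariant set, whose only orbit of tangency has that itinerary and has order $k$. Both leaves may be non-periodic, and the orbit of tangency may be dense. For diffeomorphisms with H\"older derivative we determine the possible itineraries exactly: they are those whose returns to themselves have bounded mean depth.
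\end{abstract}

\section{Introduction}

\subsection{Background}

A family of horseshoes can lose hyperbolicity while its topological dynamics stays the same: the stable and unstable leaves of one orbit become tangent, but still cross. If one of the two leaves is not periodic, the limit map can be Kupka--Smale. This paper studies which orbits can carry such a tangency.

Cubic tangencies at the boundary of the Anosov diffeomorphisms were constructed by Bonatti, D\'iaz and Vuillemin \cite{BDV} and by Enrich \cite{E}, between invariant manifolds of periodic points. A tangency is compatible with Lyapunov exponents bounded away from zero \cite{CLR}, and with H\"older conjugacy to a hyperbolic map \cite{G}. For the role of tangencies as critical points of surface dynamics, see \cite{CP}.

Two works are closest to this one. Horita, Muniz and Sabini \cite{HMS} proved that, in certain strongly dissipative families, a positive measure set of parameters gives a cubic tangency between the unstable manifold of a periodic point and a non-periodic stable leaf. Their tangency may return to the critical region, and its itinerary results from parameter exclusion. Leplaideur and Rios \cite{LR} gave an explicit horseshoe in which the itinerary is prescribed. There the unstable leaf belongs to a fixed point and bounds the horseshoe, and the stable leaf is chosen in a Cantor set of leaves that never return to the critical region.

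In both works one leaf is periodic. When neither is, both are accumulated from both sides, and a nearby unstable leaf may meet a nearby stable leaf almost at its inflection point. This has to be prevented at every scale, while each return of the tangency alters the scales. We know of no earlier example of this kind.

\subsection{Statement of results}

Fix $d\ge2$ and let $\Sigma=\{0,\dots,d-1\}^\Z$, with its usual metric. For $\om\in\Sigma$ and $t\neq0$, the depth of the return at time $t$ is
\[
r_t=\min\{|i|:\om_{t+i}\ne\om_i\}\in\{0,1,\dots,\infty\}.
\]
We say that $\om$ is \emph{non-recurrent} if $\sup r_t<\infty$, that it is \emph{slowly recurrent} if
\[
\lim_{R\to\infty}\ \sup_{n\ge1}\ \frac1n\sum_{0<|t|\le n,\ r_t>R}r_t=0,
\]
and that it has \emph{bounded mean recurrence} if $\sup_n\frac1n\sum_{0<|t|\le n}r_t<\infty$. Each condition implies the next.

A \emph{horseshoe} of a plane diffeomorphism $F$ will mean the maximal invariant set $\Lambda$ of a union $H$ of $d$ disjoint closed rectangles, provided $\Lambda\subset\operatorname{int}H$ and the itinerary map $\Lambda\to\Sigma$ is a H\"older bijection with H\"older inverse $\pi$. As in \cite{LR}, all statements concern the dynamics on $\Lambda$. A point $p\in\Lambda$ is a \emph{tangency} if $|DF^t(p)v|$ tends exponentially to $0$ as $t\to\pm\infty$ for some $v\ne0$. We call $F$ a \emph{model for $\om$} if it has a horseshoe with the following properties.
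\begin{enumerate}
\item The point $\pi(\om)$ is a tangency.
\item There is $\chi>0$ such that $\sup_{t\in\Z}e^{-\chi|t|}|DF^t(p)v|=\infty$ for every $p\in\Lambda$ off the orbit of $\pi(\om)$ and every $v\ne0$. Every ergodic measure on $\Lambda$ has one Lyapunov exponent $\ge\chi$ and one $\le-\chi$.
\item There is a $C^1$-continuous arc $(F^\tau)_{0\le\tau\le\tau_0}$ with $F^0=F$ such that, for $\tau>0$, the maximal invariant set of $F^\tau$ in $H$ is a uniformly hyperbolic horseshoe.
\end{enumerate}

\medskip\noindent
{\bf Theorem A.} {\it Let $\om$ be slowly recurrent and let $k\ge3$ be odd. Then $\om$ has an area-preserving $C^\infty$ model $F$, with the following further properties.
\begin{itemize}
\item The arc $F^\tau$ is area-preserving and continuous in the $C^\infty$ topology.
\item The point $\pi(\om)$ has $C^\infty$ stable and unstable manifolds, with contact of order exactly $k$ (cubic when $k=3$).
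\item If $\om$ is non-recurrent, every point of $\Lambda$ has $C^1$ stable and unstable manifolds, exponentially contracted by $F$ and $F^{-1}$ respectively, and transverse off the orbit of $\pi(\om)$.
\end{itemize}}

The subshift of \cite{LR} is the two-block presentation of $\Sigma$ for $d=3$, and the itineraries treated there are non-recurrent. Theorem~A thus gives the conclusions of \cite{LR} for all non-recurrent itineraries, with no condition on either leaf, and it also covers recurrent ones.

One might hope that every non-periodic itinerary has a model. This is false, and the next theorem gives the exact condition.

\medskip\noindent
{\bf Theorem B.} {\it For $\om\in\Sigma$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\om$ has bounded mean recurrence;
\item[(b)] $\om$ has a model of class $C^{1+a}$, for some $a>0$;
\item[(c)] for some $a>0$, some $C^{1+a}$ diffeomorphism has a horseshoe in which $\pi(\om)$ is a tangency.
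\end{enumerate}}

\noindent
{\bf Corollary.} {\it For the equilibrium state of any H\"older potential on $\Sigma$, almost every $\om$ is slowly recurrent. Hence there are area-preserving $C^\infty$ diffeomorphisms at the boundary of uniform hyperbolicity, Kupka--Smale on their horseshoe, with a dense orbit of cubic tangency between two non-periodic leaves. For any model, each H\"older potential on $\Lambda$ has a unique equilibrium state.}

\medskip
Several ideas are borrowed. Perturbing a piecewise affine horseshoe near a prescribed point follows \cite{LR}. Slow recurrence, and the comparison of an orbit with the critical one while they stay close, come from Benedicks and Carleson \cite{BC}. In place of cone fields we iterate a local decay inequality, as is done for Anderson localization \cite{FS}. The implication (c)$\Rightarrow$(a) is an analogue of a one-dimensional estimate of Denker, Przytycki and Urba\'nski \cite{DPU}. The leaves are separated by introducing a new parameter at each scale, supported in a ball to which the tangency does not return for a long time.

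Section~\ref{s:maps} defines the maps and Section~\ref{s:exp} gives the basic estimates. Section~\ref{s:ind} chooses the parameters by induction. Theorems A and B are proved in Sections~\ref{s:A} and~\ref{s:B}. Section~\ref{s:final} proves the Corollary and states what remains open.

\section{The maps and the parameters}\label{s:maps}

Until Section~\ref{s:B}, $\om$ is slowly recurrent and $k\ge3$ is odd. Put $\ga=1/(10k)$ and $\eps=\ga/10$. The letter $C$ denotes constants depending only on $d$ and $k$. We take $\s$ large in terms of these, then an even integer $R$ large in terms of $\s$ and $\om$, and set
\[
\la=1/\s,\qquad \delta=\la^{R+1/2}.
\]
The plane carries the maximum norm.

\subsection{The initial map $F_0$}

Let $H_i=[i-\la d,i+\la d]\times[-\frac12,\frac12]$ for $0\le i<d$, and $H=\bigcup H_i$. Let $F_0$ be an area-preserving $C^\infty$ diffeomorphism of $\R^2$ given on the $\la$-neighborhood of $H_i$ by
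\[
F_0(u,s)=\big(\s(u-i),\ \la(s+di)\big).
\]
Its point with itinerary $\om$ is $\xi=\big(\sum_{t\ge0}\la^t\om_t,\ d\sum_{t\ge1}\la^t\om_{-t}\big)$.

All our maps have the form $G=F_0\circ P$, with $|P-\mathrm{id}|\le C\delta$ and $\|DP^{\pm1}\|\le C$. A \emph{segment} is a piece of orbit $p_t=(u_t,s_t)$ contained in $H$. Its itinerary $\alpha$ is defined by $p_t\in H_{\alpha_t}$. Writing $P(p_t)=(u_t^+,s_t^+)$, we have
\begin{equation}\label{orbit}
u_t^+=\alpha_t+\la u_{t+1},\qquad s_{t+1}=\la(s_t^++d\alpha_t).
\end{equation}
We record three consequences.
\begin{itemize}
\item Every $\alpha\in\Sigma$ is the itinerary of a full orbit. Indeed, the map
\begin{equation}\label{schauder}
(u_t,s_t)_t\mapsto\big(\alpha_t+\la u_{t+1}+u_t-u_t^+,\ \la(s^+_{t-1}+d\alpha_{t-1})\big)_t
\end{equation}
sends $\prod H_{\alpha_t}$ into itself, so the Schauder--Tychonoff theorem applies.
\item The points of a segment, other than its ends, are at distance at least $\la/2$ from $\partial H$.
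\item The distance between segments with the same itinerary changes by a factor at most $C\s\le\s^{1+\eps}$ at each step.
\end{itemize}

The \emph{depth} of a segment at time $t$ is $\min\{|i|:\alpha_{t+i}\ne\om_i\}$. The time $t$ is a \emph{visit} if this depth exceeds $R$.

\subsection{Definition of the family}

To describe $P$ we move the origin to $\xi$. Fix an even smooth function $\psi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Fix an odd smooth function $\vp_1$ with $\vp_1(y)=y^k$ for $|y|\le\frac12$, $\vp_1(y)=y$ for $|y|\ge1$, and $\vp_1'>0$ away from $0$. The integers $N_j\uparrow\infty$ and the radii $w_j\downarrow0$ used below are fixed in Section~\ref{s:par}. We put $m_j=N_j/10$.

The tangency is created by the area-preserving shear
\[
\Phi(u,s)=\big(\vp(u+s)-s,\ u+2s-\vp(u+s)\big),\qquad
\vp(x)=\delta\vp_1(x/\delta)+\tau x\psi(x/w),
\]
where $0<w\le w_1$ and $0\le\tau\le w^k$. It is the identity for $|u+s|\ge\delta$. On $|x|\le\delta/2$ we have $\vp'(x)\ge C^{-1}(\delta^{1-k}x^{k-1}+\tau)$. Hence, for $|x|,|x'|\le\delta/2$,
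\begin{equation}\label{secant}
|x|^k\le|\vp(x)|\le C|x|,\qquad |\vp(x)-\vp(x')|\ge C^{-1}\theta(x)|x-x'|,
\end{equation}
where $\theta(x)=\max\big(|\vp(x)/\delta|^{1-1/k},\tau\big)$.

The \emph{data of stage $j\ge1$} are two polynomials $Q_j^\pm$ of degree at most $k$, with coefficients bounded by $\la^{3N_j}$, and a number $\beta_j\in[0,\la^{\ga m_j/8}]$. They define three area-preserving maps, equal near the origin to
\[
\Psi_j^-=(u,\,s-Q_j^-(u)),\qquad \Psi_j^+=(u+Q_j^+(s),\,s),\qquad D_j=(e^{-\beta_j}u,\,e^{\beta_j}s).
\]
We obtain them by multiplying the obvious Hamiltonians by $\psi(u/w_j)\psi(s/w_j)$ and taking time-one maps. The Hamiltonian of $D_j$ is divisible by $us$, so $D_j$ preserves both axes. Set
\[
P=\Psi^+\circ\Phi\circ D\circ\Psi^-,
\]
where $\Psi^+=\Psi_1^+\circ\Psi_2^+\circ\cdots$, $\ \Psi^-=\cdots\circ\Psi_2^-\circ\Psi_1^-$ and $D=D_1\circ D_2\circ\cdots$.

Let $G_j$ be the map with given data up to stage $j$, zero data afterwards, and $\tau=0$. A \emph{continuation} of $G_j$ is any map of the family with the same data up to stage $j$ and, if $j\ge1$, with $w\le w_j$ and $\tau\le\la^{N_j/2}$.

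To a point $p$ we attach $q=\Psi^-(p)=(q^u,q^s)$ and $\hat q=\Phi(D(q))$. As $D$ preserves the horizontal axis, we can write $D(q)=(x-bq^s,\,bq^s)$ with $b=b(q)$ smooth. This defines $x$, and
\begin{equation}\label{passage}
\hat q^{\,u}=\vp(x)-bq^s,\qquad \hat q^{\,u}+\hat q^{\,s}=x .
\end{equation}

\subsection{Set of parameters}\label{s:par}

Slow recurrence gives $r_t<\infty$ and $r_t=o(|t|)$. Call a time $t\neq0$ \emph{covered} if $|t-t'|\le r_{t'}$ for some $t'\neq0$ with $r_{t'}>R$. For $R$ large:
\begin{itemize}
\item $r_t\le R/2$ for $0<|t|\le R/2$, and $r_t\le|t|/2$ whenever $r_t>R$;
\item for every $n$, each of $[1,n]$ and $[-n,-1]$ contains at most $\eps n/4$ covered times.
\end{itemize}
Set
\[
N_{j+1}=400kN_j,\qquad T_j=4(k+1)N_{j+1},
\]
\[
h_j=R+\log_2N_{j+1}+\max_{0<|t|\le2T_j}r_t,\qquad w_j=\la^{C_*h_j}.
\]
The constant $C_*$ depends only on $d$ and $k$ and is chosen in Section~\ref{s:ind}. Since $r_t=o(|t|)$, we can choose $N_1$, a multiple of $10$, so that $r_t\le R$ for $0<|t|\le4T_1$, and so that $N_1/R\to\infty$ as $R\to\infty$. Then
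\begin{equation}\label{subexp}
h_j/N_j\to0\ \text{ as }j\to\infty,\qquad \sup_j h_j/N_j\to0\ \text{ as }R\to\infty.
\end{equation}
So the size of the data of stage $j$ is eventually smaller than any power of $w_j$. The infinite compositions therefore converge in $C^\infty$, and $\Psi^\pm,D$ are as $C^{k+3}$-close to the identity as we wish when $R$ is large. In particular $b$ is $1$-Lipschitz and close to $1$, and $\log b(0)=\sum\beta_j$. For $j\ge1$, every continuation of $G_j$ is $C\s\la^{N_j/2}$-close to $G_j$ on $H$.

\section{Expansion and contraction}\label{s:exp}

\subsection{The inductive property}

We compare segments $(p_t)$ and $(p'_t)$ with the same itinerary, and write $z_t=p_t-p'_t$. They belong to maps $G$ and $G'$ which are equal or differ only in one parameter $\beta_i$. We put $\beta^*=|\beta_i-\beta_i'|$.

Suppose that $t$ is not a visit and that the segments extend $R+1$ steps on each side of $t$. By \eqref{orbit}, in coordinates centered at $\xi$,
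\[
u_t+s_t=(\alpha_t-\om_0)+\sum_{n=1}^R\la^n\big[(\alpha_{t+n}-\om_n)+d(\alpha_{t-n}-\om_{-n})\big]+O(\delta).
\]
A bracket vanishes only if both of its differences vanish. So $|u_t+s_t|\ge\la^R/2$, and $P$ is the identity near $p_t$. Then \eqref{orbit} gives
\begin{equation}\label{free}
|z_t|\le C\la\max(|z_{t-1}|,|z_{t+1}|)+w_i\beta^*.
\end{equation}
We need a substitute for \eqref{free} at visits.

\begin{definition}\label{good}
The map $G_j$ is \emph{good} if the following holds for $R<r\le N_{j+1}$. Let $G,G'$ be continuations of $G_j$ as above, with $i>j$. Let the two segments be defined on $[-4r,4r]$ and have depth at least $r$ at time $0$. Then
\begin{enumerate}
\item[(i)] $|q_0|\le\la^{r/2k}$;
\item[(ii)] if the depth is exactly $r$, then $|x_0|\ge\la^{2r}$;
\item[(iii)] if the depth is exactly $r$, then $|z_0|\le\la^{2\ga r}\max_{|t|\le r}|z_t|+w_i^\ga\beta^*$.
\end{enumerate}
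\end{definition}

\begin{proposition}\label{main}
The data can be chosen so that every $G_j$ is good.
\end{proposition}

The proof takes the rest of this section and the next one. It uses coordinates $U$ and $S$, adapted to the future and to the past respectively, of the form
\begin{equation}\label{US}
U=\hat q_0^{\,u}+e^+(\hat q_0),\qquad S=q_0^s+e^-(q_0).
\end{equation}
By \eqref{passage},
\begin{equation}\label{NF}
\vp(x_0)=U+bS+e,\qquad e=-e^+(\hat q_0)-be^-(q_0).
\end{equation}
Let $Z=\max_{|t|\le r}|z_t|+\beta^*$ if $q_0$ or $q_0'$ is in the support of $D_i$, and $Z=\max_{|t|\le r}|z_t|+w_i\beta^*$ otherwise.

\begin{lemma}\label{visit}
Suppose that both segments satisfy {\rm(i)} and {\rm(ii)}, and that $|x_0|,|x_0'|\le\delta/2$. Let $\rho\le\la^{3\ga r}\theta(x_0)$ be such that
\[
|U|,|S|,|U'|,|S'|\le\rho,\qquad |U-U'|,\ |S-S'|\le\rho Z,
\]
and such that $e^\pm$ are bounded by $\rho$ and $\rho$-Lipschitz on a ball containing the points involved. Then the inequality in {\rm(iii)} holds. Hypothesis {\rm(ii)} is not needed when $G=G'$.
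\end{lemma}

\begin{proof}
The values of $b$, $q_0$ and $\hat q_0$ for the two segments differ by at most $CZ$. So \eqref{US} and \eqref{NF} give $|q_0^s-q_0'^s|\le C\rho Z$ and $|\vp(x_0)-\vp(x_0')|\le C\rho Z$. By \eqref{secant}, $|x_0-x_0'|\le C\la^{3\ga r}Z$.

The pair $(x,q^s)$ is a bi-Lipschitz coordinate system. Changing $\beta_i$ changes $x$ by at most $C|q|\beta^*$, and only on the support of $D_i$. Together with (i), this gives $|z_0|\le C\la^{3\ga r}Z$. If one of the points is in the support of $D_i$, then (ii) gives $\la^{2r}\le Cw_i$, so that $C\la^{3\ga r}\le w_i^\ga$.
\end{proof}

\subsection{The first stage}

\begin{lemma}\label{base}
The map $G_0$ is good.
\end{lemma}

\begin{proof}
Let $R<r\le N_1$ and $L=\max(r-R,R/2)$, so that $r/3\le L\le r$. There is no visit at times $0<|t|<L$. Indeed, a visit with $|t|\le R/2$ would give $r_t>R/2$, and a visit with $|t|<r-R$ would give $r_t>R$.

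Take $U=u_0^+$ and $S=s_0$, in coordinates centered at $\xi$. Then $e^\pm$ have $C^1$ norm at most $\la^{2N_1}$. The other visits contribute $O(\delta\la^L)=O(\la^{r+1/2})$ to the expansions given by \eqref{orbit}, so
\begin{equation}\label{digits}
U=\la^r\big(\alpha_r-\om_r+O(\la^{1/2})\big),\qquad
S=\la^r\big(d(\alpha_{-r}-\om_{-r})+O(\la^{1/2})\big).
\end{equation}
Thus $|\vp(x_0)|\le C\la^r$, which gives $|x_0|\le\delta/2$ and (i).

If the depth is exactly $r$, then $|\vp(x_0)|\ge\la^r/2$. This gives (ii) and $\theta(x_0)\ge\la^{L(1-1/k)}$. The absence of visits gives $|U-U'|,|S-S'|\le C\la^LZ$. Lemma~\ref{visit} applies with $\rho=C\la^L$, because $C\la^{L/k}\le\la^{3\ga r}$.
\end{proof}

\subsection{Orbits with the same itinerary}

\begin{lemma}\label{holder}
Let $G_j$ be good, let $G,G'$ be as in Definition~\ref{good}, and let $m\le N_{j+1}$. Two segments on $[-m,m]$ with the same itinerary satisfy
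\[
|z_0|\le\s^{5R}\la^{\ga m}+2w_i^\ga\beta^*.
\]
\end{lemma}

\begin{proof}
Let $M=\max\la^{\ga|t|}|z_t|$ be attained at $t$, and put $n=m-|t|$. If $n<4R+4$, then $M\le\s^{5R}\la^{\ga m}$. Suppose $n\ge4R+4$. If the depth at $t$ is at most $n/4$, then \eqref{free} or (iii) gives $M\le M/2+w_i^\ga\beta^*$. Otherwise (i), with $r=\lfloor n/4\rfloor$, gives $|z_t|\le C\s\la^{\ga n}$, so $M\le C\s\la^{\ga m}$.
\end{proof}

We shall combine this lemma with the following \emph{replacement}. Suppose that $G''$ is $\la^{3m}$-close to $G$, with $m\ge R$. Given a $G''$-segment on $[-m-1,m+1]$, the $G$-orbit of its central point stays within $\la/2$ of it for $|t|\le m$. It is therefore a $G$-segment on $[-m,m]$ with the same itinerary.

Differentiating \eqref{free} and (iii), we see that a tangent orbit $v_{t+1}=DG(p_t)v_t$ along a full orbit satisfies
\begin{equation}\label{tangent}
|v_t|\le
\begin{cases}
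C\la\max(|v_{t-1}|,|v_{t+1}|)&\text{if $t$ is not a visit},\\
\la^{2\ga r}\max_{|n|\le r}|v_{t+n}|&\text{if $t$ is a visit of depth }r\le N_{j+1}.
\end{cases}
\end{equation}

\section{Local manifolds and the inductive step}\label{s:ind}

Assume that $G=G_{j-1}$ is good. We write $N,N',T,h,m$ for $N_j,N_{j+1},T_j,h_j,m_j$. The letter $K$ denotes numbers of the form $\s^{Ch}$, where $C$ never depends on $C_*$. By \eqref{subexp}, $K$ and $1/w_j$ are smaller than any fixed positive power of $\s^N$. Note that $T\le K$, and that the $C^{k+3}$ norm of $G$ on $H$ is at most $K$.

Let $(\zeta_t)$ be a full orbit of $G$ with itinerary $\om$. By (i), its point at time $0$ has $|q|\le\la^{N/2k}$. If $t$ is a visit with $0<|t|\le2T$, then (ii) gives $|x|\ge\la^{2h}$ at $\zeta_t$, which is much larger than $w_j$. So, whatever the data of stage $j$, \emph{all continuations of $G_j$ agree with $G$ on the balls $B(\zeta_t,\la^{3h})$, $0<|t|\le2T$.}

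We describe the constructions for positive times. Those for negative times are the same, with the horizontal and vertical directions exchanged.

\subsection{Stable curves of finite order}

Choose an uncovered time $T^+\in[T,2T]$. Let $(v_t)$ be a non-zero tangent orbit along $(\zeta_t)$ with $v_{T^+}$ vertical.

\begin{lemma}\label{decay}
For $1\le t'\le t\le T^+$,
\[
|v_t|\le K\la^{\ga(t-t')}|v_{t'}|,\qquad |v_t|\le\la^{(1-\eps)(t-1)}|v_1|.
\]
\end{lemma}

\begin{proof}
Let $E_1=1$. Let $E_t/E_{t-1}$ be $\s^\ga$ if $t$ is covered and $\s^{1-\eps/2}$ otherwise. Then $E_t\ge\s^{(1-\eps)(t-1)}$.

Suppose that the maximum of $E_t|v_t|$ on $[t',T^+]$ is attained at $t>t'$. The first line of \eqref{tangent} shows that $t$ is a visit. (This includes the case $t=T^+$, where verticality gives $|v_t|\le C\la|v_{t-1}|$.) The interval $[t-r_t,t+r_t]$ is covered, so it ends before $T^+$. The second line of \eqref{tangent} then forces $t-r_t<t'$.

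For $t'=1$ this is impossible, which proves the second estimate. In general it gives $t-t'\le h$, so the maximum is at most $KE_{t'}|v_{t'}|$.
\end{proof}

\begin{lemma}\label{charts}
For $1\le t\le T^+$ there are curves $W_t\subset B(\zeta_t,\la^{3h})$ through $\zeta_t$, with $G(W_t)\subset W_{t+1}$. Each is a graph of $C^{k+2}$ norm at most $K$ over an interval of $\R v_t$ centered at $\zeta_t$, of length at least $1/K$. On balls $B_t$ of a common radius $1/K$ about $\zeta_t$, there are $K$-Lipschitz functions $U_t$ and $g_t$ such that $U_t=0$ on $W_t$, $|U_t|\ge\operatorname{dist}(\cdot,W_t)/K$, $|g_t|\le1/T^+$, and
\begin{equation}\label{cocycle}
U_t=\frac{|v_{t+1}|}{|v_t|}\,e^{g_t}\,U_{t+1}\circ G .
\end{equation}
\end{lemma}

\begin{proof}
Put $n_t=\sum_{i=t}^{T^+}4^{i-t}|v_i|/|v_t|$, which lies in $[1,K]$ by Lemma~\ref{decay}. Let $\mathbf e_t=v_t/(n_t|v_t|)$, and let $\mathbf f_t$ be orthogonal to it, with $\mathbf f_t\wedge\mathbf e_t=1$. Then $DG\,\mathbf e_t=c_t\mathbf e_{t+1}$ with $0<c_t\le\frac14$. Since area is preserved, $DG\,\mathbf f_t=c_t^{-1}\mathbf f_{t+1}+O(K)\mathbf e_{t+1}$.

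Divide all the $\mathbf f_t$ by a power of $K$, and then both families of vectors by a larger power. In the resulting affine coordinates centered at the $\zeta_t$, the map $G$ is as $C^{k+2}$-close as we wish to $\operatorname{diag}(c_t^{-1},c_t)$ on the unit square. The backward graph transform \cite[\S6.2]{KH} then preserves graphs through the origin, over the $\mathbf e$-axis, of $C^{k+2}$ norm at most $1$. Let the $W_t$ be the pull-backs of that axis from time $T^+$.

Let $U_t$ be the defining function of this graph, normalized by $dU_t(\zeta_t)=(v_t/|v_t|)\wedge\,\cdot$. The quotient $U_{t+1}\circ G/U_t$ has $C^1$ norm at most $K$. By area preservation it equals $|v_t|/|v_{t+1}|$ at $\zeta_t$. Shrinking the balls gives the statement.
\end{proof}

Fix $\ell=\ell_j=\lceil C_1h\rceil$, with $C_1$ so large that $\s^{5R}\la^{\ga\ell}$ is smaller than the radius of the $B_t$. Let $\mathcal N_j=\{|q|\le\la^{3\ell}\}$.

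Every continuation of $G_j$ is $\la^{3\ell}$-close to $G$. So the orbit of a point of $\mathcal N_j$ has the itinerary of $\om$ on $[-\ell-1,\ell+1]$. By replacement and Lemma~\ref{holder}, a segment that has the itinerary of $\om$ on $[t-\ell-1,t+\ell+1]$ satisfies $p_t\in B_t$.

\subsection{Adjusting the tangency}

Let $W^+$ be the curve $F_0^{-1}(W_1)$, read in the coordinates $\hat q$ of $G$. Let $W^-$ be the analogous unstable curve through $\zeta_0$, read in the coordinates $q$ of $G$.

\begin{lemma}\label{jets}
Within distance $C\la^{3\ell}$ of the origin, $W^+$ and $W^-$ are graphs $u=g^+(s)$ and $s=g^-(u)$ of $C^{k+2}$ norm at most $K$. Their Taylor coefficients at $0$ of order at most $k$ are bounded by $\la^{3N}$.
\end{lemma}

The proof, given below, uses the following constructions at stage $j-1$. \emph{We take for $Q_j^\pm$ the Taylor polynomials of degree $k$ of $g^\pm$.} We put $U=u-g^+(s)$ and $S=s-g^-(u)$, in the coordinates just described. Thus $U$ is a function of $p_1$, and $S$ a function of $p_0$, neither depending on the continuation.

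For $G_j$ itself, \eqref{US} holds with functions $e^\pm$ whose $k$-jets vanish at $0$. For any continuation of $G_j$, it holds with
\begin{equation}\label{errors}
|e^\pm(y)|\le K|y|^{k+1}+\la^{2N'},\qquad |De^\pm(y)|\le K|y|^k+\la^{2N'} .
\end{equation}

Consider a segment of a continuation of $G_j$ with $q_0\in\mathcal N_j$, whose itinerary agrees with $\om$ on $[0,n)$, where $N\le n\le T$. Put $n^*=n-\ell-2$. The function $U$ is $U_1$ times a factor whose absolute value has a $K$-Lipschitz logarithm; we absorb this factor in $g_1$. By \eqref{cocycle},
\[
U=a_nU_{n^*}(p_{n^*})\exp\sum_{1\le t<n^*}g_t(p_t),\qquad
\la^{(1+\eps)n}/K\le|a_n|\le K\la^{(1-\eps)n},
\]
where $a_n$ does not depend on the segment. Hence, for two such segments,
\begin{equation}\label{upper}
|U|\le\la^{(1-2\eps)n},\qquad |U-U'|\le\la^{(1-2\eps)n}\max_{1\le t\le n}|z_t| .
\end{equation}
Suppose moreover that $\alpha_n\ne\om_n$. Points of $W_{n^*}$ follow $\om$ up to time $n$, so $p_{n^*}$ is at distance at least $\la^{2\ell+5}$ from $W_{n^*}$. Then $|U_{n^*}(p_{n^*})|\ge1/K$, and for two such segments
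\begin{equation}\label{lower}
|U|\ge\la^{(1+2\eps)n},\qquad \big|\log|U/U'|\big|\le K\max_{1\le t\le n}|z_t| .
\end{equation}
The same estimates hold for $S$, with times in $[-n,0]$.

\begin{proof}[Proof of Lemma~\ref{jets}]
For $j=1$ there is no visit with $0<|t|\le4T$. The curves are then parallel to the axes, at distance at most $C\la^T$ from them.

Let $j>1$. The piece of $W^+$ under consideration comes from $\mathcal N_{j-1}$, and its points follow $\om$ up to time $T_{j-1}=4(k+1)N$. By \eqref{upper} at stage $j-1$, it lies within $C\la^{4(1-2\eps)(k+1)N}$ of the zero set of the previous function $U$. That zero set is a graph of small slope whose $k$-jet at $0$ vanishes.

By Lemma~\ref{charts}, $W^+$ is therefore also a graph, with the stated bounds. The two graphs differ by a function $f$ with $|f|\le C\la^{4(1-2\eps)(k+1)N}$ and $|f^{(k+1)}|\le K$. Taylor's formula on an interval of length $\la^{4(1-2\eps)N}$ bounds the first $k+1$ coefficients of $f$ by $K\la^{4(1-2\eps)N}\le\la^{3N}$.
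\end{proof}

\subsection{Separating the leaves}

It remains to prevent $U$ and $bS$ from cancelling in \eqref{NF}.

\begin{lemma}\label{sep}
For some $\beta_j\in[0,\la^{\ga m/8}]$ the following holds. If a segment on $[-4r,4r]$ of a continuation of $G_j$ has depth $r\in(N,N']$ at time $0$, then
\[
|U+bS|\ge\la^{\ga m/2}\max(|U|,|S|).
\]
\end{lemma}

\begin{proof}
Let $G^\beta$ be the map $G_j$ with $\beta_j=\beta$. Call a segment of a continuation of $G^\beta$ \emph{resonant} if it violates the inequality. By (i) at level $N$, it has $|q_0|\le\la^{N/2k}$. Resonance therefore gives
\begin{equation}\label{res}
\log|U/S|=\log b+O(\la^{\ga m/2})=\beta+\sum_{i<j}\beta_i+O(\la^{\ga m/2}).
\end{equation}

Let $n_+$ and $-n_-$ be the first positive and negative times at which the itinerary differs from $\om$. As $|U|$ and $|S|$ are comparable, \eqref{upper} and \eqref{lower} give $r\le n_\pm\le2r$. Define the \emph{type} of the segment to be the pair $(n_+,n_-)$ together with its itinerary on $[-n_--m-1,\,n_++m+1]$. There are at most $4N'^2d^{2m+4}$ types.

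Take two resonant segments of the same type, with parameters $\beta$ and $\beta'$. Their maps are $\la^{3m}$-close to $G^\beta$ and $G^{\beta'}$. These two maps are continuations of $G_{j-1}$ that differ only in $\beta_j$. Replacement and Lemma~\ref{holder} give
\[
|z_t|\le K\la^{\ga m}+2w_j^\ga|\beta-\beta'|\qquad(-n_-\le t\le n_+).
\]
By \eqref{lower} and \eqref{res},
\[
|\beta-\beta'|\le C\la^{\ga m/2}+K\la^{\ga m}+Kw_j^\ga|\beta-\beta'| .
\]
We now choose $C_*$ so that $Kw_j^\ga\le\frac12$. The parameters for which a given type is resonant then lie in an interval of length $C\la^{\ga m/2}$. For $\s^{\ga/4}\ge d^2$, the total length of these intervals is at most $CN'^2\la^{\ga m/4}<\la^{\ga m/8}$. So some $\beta$ lies in none of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Choose $\beta_j$ by Lemma~\ref{sep}. Continuations of $G_j$ are continuations of $G_{j-1}$, so only the levels $N<r\le N'$ need checking. Put $\rho_0=\la^{(1-2\eps)r}$.

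We know that $|q_0|\le\la^{N/2k}$, and \eqref{upper} gives $|U|,|S|\le\rho_0$. By \eqref{secant}, \eqref{NF} and \eqref{errors}, $|q_0|^k\le C\rho_0+K|q_0|^{k+1}$. Hence $|q_0|^k\le C\rho_0$, which proves (i).

Suppose that the depth is exactly $r$. Then $|e|\le K\rho_0^{1+1/k}\le\la^{(1+9\ga)r}$. Lemma~\ref{sep} and \eqref{lower} give
\[
|\vp(x_0)|\ge\la^{\ga m/2+(1+2\eps)r}-|e|\ge\la^{(1+\ga)r}.
\]
This proves (ii). Finally, Lemma~\ref{visit} applies with $\rho=K\rho_0$, because $1-2\eps-(1+\ga)(1-1/k)>8\ga$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

Let $F$ be the map with the data of Proposition~\ref{main} and $\tau=0$. It is a continuation of every $G_j$.

\subsection{Conjugacy and exponents}\label{s:conj}

Lemma~\ref{holder} holds for all $m$. So each itinerary belongs to exactly one orbit, and $\pi$ is H\"older. Its inverse is H\"older because $F^{\pm1}$ are Lipschitz on $\Lambda$. Thus $\Lambda$ is a horseshoe.

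Off the orbit of $\pi(\om)$ all depths are finite. If $M=\sup_t\la^{\ga|t|}|v_t|$ is finite for a tangent orbit there, then \eqref{tangent} gives $M\le M/2$, so $v=0$. The orbit of $\pi(\om)$ is not periodic, so it is null for every invariant probability measure. By Oseledets' theorem no exponent lies in $(-\ga\log\s,\ga\log\s)$, and the two exponents have sum zero. This is property 2.

\subsection{The tangency}

By (i), $\pi(\om)$ is the point $q=0$. The proof of Lemma~\ref{decay} applies along its $F$-orbit, for every uncovered $T^+$. Since $r_t=o(t)$, the constant $K$ may be replaced by $\s^{o(t')}$. Letting $T^+\to\infty$ gives an exponentially contracted tangent orbit.

We repeat the graph transform of Lemma~\ref{charts} on the whole forward orbit, with rescaling factors that decrease at an arbitrarily slow exponential rate. All derivatives of the rescaled maps, apart from their diagonal linear parts, are bounded uniformly in $t$. We obtain a $C^\infty$ stable manifold, and in the same way a $C^\infty$ unstable manifold.

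For each $j$, consider a point $(u,s)$ of the stable manifold, in the coordinates $\hat q$, at distance $y_j=\la^{N_{j+1}/k}$ from the origin. By \eqref{upper} with $n=T_j$, and by \eqref{errors},
\[
|u|\le Ky_j^{k+1}+2y_j^{2k}=o(y_j^k)\qquad(j\to\infty).
\]
As the manifold is smooth, it has an equation $u=O(s^{k+1})$. Likewise the unstable manifold is $q^s=O((q^u)^{k+1})$. By \eqref{passage}, its image in the coordinates $\hat q$ is
\[
u=\delta^{1-k}s^k+O(s^{k+1}).
\]
So $\pi(\om)$ is a tangency of order exactly $k$.

\subsection{Boundary of uniformly hyperbolic diffeomorphisms}\label{s:arc}

Choose a continuous function $w(\tau)$, with $w_{j+1}\le w(\tau)\le w_j$ when $\la^{N_{j+1}/2}\le\tau\le\la^{N_j/2}$. Let $F^\tau$ have the same data as $F$, and parameters $\tau$ and $w(\tau)$. By \eqref{subexp}, $F^\tau\to F$ in $C^\infty$ as $\tau\to0$.

For $\tau$ in the above range, $F^\tau$ is a continuation of $G_j$. So (iii) holds at depths up to $r=N_{j+1}$. At deeper visits we apply Lemma~\ref{visit} with this same $r$, using $\rho=K\la^{(1-2\eps)r}$ and $\theta\ge\tau\ge\la^{r/2}$. Thus \eqref{free} or (iii) holds at every time, with $r$ bounded.

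The arguments of Lemma~\ref{holder} and Section~\ref{s:conj} now show that $F^\tau$ has a horseshoe on which no non-zero tangent vector has a bounded orbit. A compact invariant set with this property, on which the dynamics is chain recurrent, is uniformly hyperbolic \cite{CFS,M}. This is property 3.

\subsection{Non-recurrent itineraries}

Take $R\ge\sup r_t$. The proof of Lemma~\ref{base} then works for all $r$. The curves $W^\pm$ are the axes, and \eqref{digits} shows that $\beta_j=0$ is allowed in Lemma~\ref{sep}. So we may take for $F$ the explicit map $F_0\circ\Phi$.

Let $p\in\Lambda$ have itinerary $\alpha$. If $p$ makes finitely many visits in the future, the stable manifold of some iterate is a vertical segment. Otherwise, replace $p$ by an iterate so that $-1$ is a visit. Every visit $t\ge0$ then has depth $r\le t+R+1$, since a larger depth would give $r_{-t-1}>R$.

For $s$ near $s_0$, the fixed point argument \eqref{schauder} gives a forward orbit with itinerary $(\alpha_t)_{t\ge0}$ whose initial second coordinate is $s$. Use the past of $p$ to expand $S$ at a visit $t\ge0$ of this orbit. The additional term is at most $\la^t|s-s_0|\le\la^r\s^{R+1}|s-s_0|$, so \eqref{digits} still holds for $s$ close to $s_0$.

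Consider two such orbits, with parameters $s$ and $s'$. The proofs of \eqref{free} and Lemma~\ref{base} give \eqref{free} or (iii) at each $t\ge0$, with maxima over non-negative times and an additional term $C\s\la^{\ga t}|s-s'|$. Take the supremum of $\s^{\ga\min(t,n)}|z_t|$ over $t\ge0$, and let $n\to\infty$. We obtain
\[
|z_t|\le C\s\la^{\ga t}|s-s'|.
\]

The local stable set of $p$ is thus an exponentially contracted Lipschitz graph. At each of its points, any limit of secant directions is exponentially contracted. There is only one such direction, because area is preserved. So the graph is $C^1$. Unstable manifolds are obtained in the same way, and transversality follows from property 2. This proves Theorem~A. \qed

\section{Proof of Theorem B}\label{s:B}

The implication (b)$\Rightarrow$(c) is immediate.

\subsection{The condition is necessary}

Assume (c). In this subsection, constants may depend on the diffeomorphism. Let $A_t$ be its derivative at the $t$-th iterate of $\pi(\om)$. Let $v_{t+1}=A_tv_t$, with $|v_0|=1$ and $|v_t|\le Ce^{-\chi|t|}$. With Euclidean norms, consider
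\[
\mathcal M:(\R^2)^{2n+1}\to(\R^2)^{2n},\qquad (\mathcal Mz)_t=z_{t+1}-A_tz_t\quad(-n\le t<n).
\]
Deleting the variable $z_{-n}$ leaves a triangular matrix of determinant $1$. By the Cauchy--Binet formula, the $4n$ non-zero singular values of $\mathcal M$ have product at least $1$. Each is at most $C$.

For $|i|\le n$ let $V^i=(v_{t-i})_{|t|\le n}$, and put $r_0=\infty$. The itineraries at times $t$ and $t-i$ agree up to distance $r_i-|t-i|$. Since $\pi$ and the derivative are H\"older, there is $c>0$ with
\[
|(\mathcal MV^i)_t|=|(A_{t-i}-A_t)v_{t-i}|\le Ce^{-cr_i}e^{-\chi|t-i|/2}.
\]

Restrict $i$ to one residue class modulo a large constant. The Gram matrix of the $V^i$ is then at least $\frac12$ times the identity. Arrange the numbers $\min(r_i,n)$ of this class as $\rho_1\ge\rho_2\ge\cdots$. On the span of the first $l$ vectors, $\|\mathcal Mz\|\le Ce^{-c\rho_l}\|z\|$.

The kernel of $\mathcal M$ has dimension $2$. So the min-max principle gives $1\le C^{n}\prod_{l\ge3}e^{-c\rho_l}$. As $\rho_1,\rho_2\le n$, summing over the residue classes yields
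\begin{equation}\label{mean}
\sum_{|i|\le n}\min(r_i,n)\le C_0n\qquad\text{for all }n\ge1 .
\end{equation}

If $r_t\ge2J|t|$ for an integer $J$, then $r_{it}\ge r_t-(i-1)|t|\ge J|t|$ for $1\le i\le J$. Taking $n=J|t|$ in \eqref{mean} gives $J\le C_0$. Thus $r_t\le C_2|t|$ for some integer $C_2$, and \eqref{mean} with $C_2n$ in place of $n$ gives (a).

\subsection{The condition is sufficient}

Assume that $\sum_{0<|t|\le n}r_t\le Mn$ for all $n$. We keep $F_0$, $\ga$, $\eps$ and $\delta$ from Section~\ref{s:maps}, with $k=3$. We take $\s$ large, then $a>0$ small and $R$ large in terms of $M$.

\paragraph{The map.}
Let $\eta$ be non-decreasing and smooth on $(0,\infty)$, with $\eta(y)=y^a$ for $y\le\frac12$ and $\eta=1$ for $y\ge1$, and with $y\eta'+y^2|\eta''|\le Ca\eta$. Given $\zeta_0\in H_{\om_0}$ and $|\mu|\le\frac1{10}$, use the coordinates $x=u+s$ and $s$, centered at $\zeta_0$, with their Euclidean norm $\|\cdot\|$. Set
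\[
P(x,s)=(x,\,s+x-\vp),\qquad \vp=x\big(\mu+(1-\mu)\,\eta(\|(x,s)\|/\delta)\big),\qquad G=F_0\circ P.
\]
Then $P$ is a $C^{1+a}$ diffeomorphism supported in $\|(x,s)\|\le\delta$, with $\det DP=1+O(a)$. It satisfies
\begin{equation}\label{props}
\begin{gathered}
u^+=\vp-s,\qquad \partial_x\vp\ge\mu+\eta/2,\qquad |\partial_s\vp|\le Ca\eta,\\
\|DP(p)-DP(p')\|\le C\min(1,|p-p'|/\delta)^a .
\end{gathered}
\end{equation}

\paragraph{Choice of $\zeta_0$ and $\mu$.}
Put $L(r)=\lceil4ar\rceil+4$. Now call $t$ covered if $|t-t'|\le L(r_{t'})$ for some $t'\ne0$ with $r_{t'}>R$. Such a $t'$ satisfies $|t'|>R/M$ and $L(r_{t'})\le|t'|/8$. The number of covered times in $[1,n]$ is at most $2Mn(8a+11/R)\le\eps n/4$, and likewise in $[-n,-1]$. Let $T=\lfloor R/2M\rfloor$. For $j\ge0$, choose uncovered times $\pm T_j^\pm$ with $2^jT\le T_j^\pm<2^{j+1}T$.

Take any sequence $(\zeta_t)\in\prod H_{\om_t}$ and any $\mu$. Using the matrices $DG(\zeta_t)$, pull the vertical direction back from time $T_j^+$ to $P(\zeta_0)$, and let $\mu_j^+$ be the ratio $du/dx$ on it. Push the horizontal direction forward from time $-T_j^-$ to $\zeta_0$, and let $\mu_j^-$ be the ratio $ds/dx$ on it. We modify these two ratios away from the vertical and horizontal directions respectively, so that they are continuous on the projective line. Define
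\[
\mu^\pm=\sum_{j\ge0}\big[\mu_{j+1}^\pm-\mu_j^\pm\big]_j ,
\]
where $[\,\cdot\,]_j$ is truncation to $[-\la^{2^jT/2},\la^{2^jT/2}]$.

Apply the Schauder--Tychonoff theorem to \eqref{schauder} together with $\mu\mapsto\mu^++\mu^-$. We obtain a map $G$ for which $(\zeta_t)$ is an orbit with itinerary $\om$, and $\mu=\mu^++\mu^-$. As $|\zeta_0-\xi|\le C\delta$, inequality \eqref{free} holds at all times that are not visits.

\paragraph{The local inequality.}
We prove the following by induction on $j$.

\smallskip
$(\mathrm I_j)$ \emph{The truncations of index less than $j$ have no effect. The tangent orbit that is vertical at time $T_j^+$ satisfies $|v_t|\le\la^{0.9(t-1)}|v_1|$ for $1\le t\le T_j^+$, and likewise in the past.}
\smallskip

There is no visit with $0<|t|\le2T$, so $(\mathrm I_0)$ holds and $\mu_0^\pm=0$. Assume $(\mathrm I_j)$, and let $1\le L\le2^jT$. Take two segments on $[-L,L]$ with the same itinerary. Let $\varrho$ be the larger of $\|p_0-\zeta_0\|$ and $\|p_0'-\zeta_0\|$, and put
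\[
\Theta=\eta(\varrho/\delta),\qquad Z=\max_{|t|\le L}\la^{|t|/5}|z_t|.
\]
We claim that
\begin{equation}\label{local}
|z_0|\le\big(C\la^{L/2}/\Theta+\tfrac18\big)Z .
\end{equation}

Let $A_t=DP(\zeta_t)$, and let $\bar A_t$ be the mean of $DP$ on $[p_t,p_t']$. By \eqref{props},
\[
\|\bar A_t-A_t\|\le C\s^{2a|t|}\Theta .
\]
This follows from the Lipschitz bound on $G^{\pm1}$ as long as the itinerary agrees with $\om$. Once it differs, $\s^{2a|t|}\Theta$ is bounded below and the estimate is trivial.

Let $l_0^+=du-\mu_j^+dx$ at $P(\zeta_0)$. Transport this covector along the orbit, to $l_t$ at $\zeta_t$ and $l_t^+$ at $P(\zeta_t)$. It annihilates $v_t$, and the determinants are close to $1$. So $(\mathrm I_j)$ gives $|l_t|,|l_t^+|\le C\la^{0.8t}$. With $z_0^+=P(p_0)-P(p_0')$,
\[
l_0^+z_0^+=l_Lz_L-\sum_{t=1}^{L-1}l_t^+(\bar A_t-A_t)z_t=O(Y),\qquad Y=(\la^{L/2}+\la^{1/2}\Theta)Z .
\]
In the same way, $ds(z_0)-\mu_j^-dx(z_0)=O(Y)$.

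Insert these two relations in the increment of the identity $u^++s=\vp$. We get
\[
\big(\overline{\partial_x\vp}-\mu_j^+-\mu_j^-\big)\,dx(z_0)=-\overline{\partial_s\vp}\;ds(z_0)+O(Y),
\]
where the bars denote means on $[p_0,p_0']$. Here $\overline{\partial_x\vp}\ge\mu+\Theta/C$ and $|\overline{\partial_s\vp}|\le Ca\Theta$, while $|\mu-\mu_j^+-\mu_j^-|\le C\la^{L/2}$. This proves \eqref{local}, since $\la$ and $a$ are small.

At a visit of depth $r$ we have $\varrho\ge\la^{2r}/C$, so $\Theta\ge\la^{2ar}/C$. If $L(r)\le2^jT$, then \eqref{local} gives
\begin{equation}\label{star}
|z_0|\le\tfrac14\max_{|t|\le L(r)}\la^{|t|/5}|z_t| ,
\end{equation}
and the same holds for tangent orbits. This applies to all visits of $(\zeta_t)$ with $0<|t|<2^{j+2}T$.

The proof of Lemma~\ref{decay}, with \eqref{star} in place of the second line of \eqref{tangent}, now gives the decay required in $(\mathrm I_{j+1})$. Let $v'$ be the new tangent orbit, normalized by $dx(v_0')=1$. Then
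\[
|\mu_{j+1}^+-\mu_j^+|=|l_{T_j^+}v'_{T_j^+}|\le C\la^{1.7\cdot2^jT}.
\]
So the truncation of index $j$ has no effect. The past is treated in the same way, and $(\mathrm I_{j+1})$ follows.

\paragraph{Conclusion.}
Let $j\to\infty$. The direction $ds=\mu^-dx$ at $\zeta_0$ is exponentially contracted in the past. The direction $du=\mu^+dx$ at $P(\zeta_0)$ is exponentially contracted in the future. Since $\mu=\mu^++\mu^-$, the derivative $DP(\zeta_0)$ sends the first to the second. So $\zeta_0$ is a tangency.

For two segments on $[-m,m]$ with the same itinerary, not equal, let $t$ maximize $\la^{\ga|t|}|z_t|$ and put $n=m-|t|$. If $n\ge1$, then \eqref{local} at time $t$, with $L=n$, has $Z=|z_t|$. It gives $\Theta\le C\la^{n/2}$, and hence $|z_t|\le C^{1/a}\la^{\ga n}$. Thus $|z_0|\le C^{1/a}\la^{\ga m}$, and $G$ has a horseshoe. Property 2 follows from \eqref{free} and \eqref{star} as in Section~\ref{s:conj}; the sum of the exponents is now $O(a)$.

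For property 3, keep $\zeta_0$ and $\mu$, and replace $\eta(y)$ by $\eta(\sqrt{y^2+\tau^2})$. This changes $P$ by $O(\tau\delta)$ and $DP$ by $O(\tau^a)$. Keeping the same $A_t$ and $l_t$, the proof of \eqref{local} goes through with
\[
\Theta=\eta\big(\sqrt{\varrho^2/\delta^2+\tau^2}\,\big)\ge\tau^a/C.
\]
So \eqref{star} holds at every time with a fixed $L$, and we conclude as in Section~\ref{s:arc}. This proves Theorem~B. \qed

\section{Final remarks}\label{s:final}

\subsection{Typical itineraries}

Let $\nu$ be the equilibrium state of a H\"older potential on $\Sigma$. By the Gibbs property \cite{B}, the conditional probability of any symbol given the past is at most some $g<1$.

Let $f_n$ be the indicator of the set of $\om$ for which there is $0<t\le g^{-n/3}$ with $\om_{t+i}=\om_i$ for $0\le i<n$. Then $\int f_n\,d\nu\le g^{2n/3}$. By the maximal ergodic inequality and the Borel--Cantelli lemma, for almost every $\om$ and all large $n$, every average of $f_n$ along the orbit of $\om$ over an interval $[-N,N]$ is at most $g^{n/3}$.

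Consider the times $|t|\le N$ with $r_t\ge n$, together with $t=0$. Each gap between consecutive ones either exceeds $g^{-n/3}$ or starts at a time where $f_n=1$. So there are at most $5Ng^{n/3}$ such non-zero times, for every $N$. Summing over $n>R$ shows that $\om$ is slowly recurrent.

Almost every $\om$ also has dense forward and backward orbits, so neither leaf of $\pi(\om)$ is periodic. By property 2, the periodic points of a model are saddles, and their invariant manifolds can be tangent in $\Lambda$ only on the orbit of $\pi(\om)$. A model is therefore Kupka--Smale on $\Lambda$ unless $\om$ is eventually periodic in both directions.

\subsection{Equilibrium states}

A H\"older potential on $\Lambda$ lifts by $\pi$ to a H\"older potential on $\Sigma$, which has a unique equilibrium state \cite{B}. Its image under $\pi$ is the unique equilibrium state on $\Lambda$. This completes the proof of the Corollary.

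\subsection{The range of itineraries}

Theorem~B allows the unstable manifold of a fixed point to be tangent to an arbitrary stable leaf. Indeed, suppose that $\om_t=0$ for $t<0$ and $\om_0\neq0$. Then $r_t=0$ for $t<0$. For $t>0$, $r_t$ vanishes unless $\om_t=\om_0$, and in that case it exceeds by at most one the length of the block of zeros that precedes $t$. Hence $\sum_{0<|t|\le n}r_t\le2n$.

On the other hand, a residual set of sequences satisfies $r_t\ge t^2$ infinitely often. By Theorem~B, none of them has a $C^{1+a}$ model for any $a>0$.

In the $C^\infty$ class a gap remains. Bounded mean recurrence is necessary and slow recurrence is sufficient, and we have not decided the itineraries in between. For recurrent $\om$, we have constructed invariant manifolds only along the orbit of tangency; Pesin theory provides them at almost every point for each invariant measure. Unlike \cite{HMS}, we make no statement about the measure of these maps in finite-dimensional families.

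\end{document}
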